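\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsthm,amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{{\mathbb C}}
\newcommand\NN{{\mathbb N}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\del{\partial}
\newcommand\fp{{\mathfrak p}}
\newcommand\fq{{\mathfrak q}}
\newcommand\fm{{\mathfrak m}}
\newcommand\one{{\mathbf 1}}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\st{st}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\ini{in}
\def\endrk{\hfill$\diamond$}

\begin{document}
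\title{Exponents and orders of hypergeometric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every monomial initial ideal of a toric ideal contains the product of its minimal primes, each raised to the volume of the corresponding simplex. This confines the exponents of an arbitrary $A$-hypergeometric system, uniformly in the parameter. It also shows that a projective toric ideal is generated by binomials whose degree, in any given set of variables spanning no edge of the polytope, is at most the normalized volume.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

This article asks how much of an $A$-hypergeometric system is controlled by volumes once the parameter is allowed to be special. Our main answer is Theorem~\ref{thm:product}, which bounds every initial ideal of a toric ideal from below in terms of a triangulation alone. It holds in all dimensions, in the affine and the projective case, and with no normality or Cohen--Macaulay hypothesis. We use it to bound the exponents of the series solutions at all parameters, and the orders of the equations that define the system.

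For generic parameters, the series solutions are indexed by the simplices of a regular triangulation, each counted with its volume~\cite{GKZ89}. At special parameters there can be further exponents. They come from embedded components of an initial ideal, which the triangulation does not determine~\cite{SST,HT}. For projective monomial curves these components are understood, and Berkesch Zamaere, Forsg{\aa}rd and Matusevich~\cite{BFM} used them to describe how solutions vary with the parameter and how rank jumps form. They point out that their arguments depend on a control of standard pairs that is particular to curves.

The embedded components are also an obstacle in an older problem. Sturmfels conjectured that a projective toric ideal is generated in degrees at most the normalized volume~\cite{Stu97}. In hypergeometric terms, the system should be definable by equations whose orders do not exceed its generic rank. He proved this with the volume multiplied by the codimension. The conjecture would follow from the regularity bound of Eisenbud and Goto~\cite{EG}, which fails for general prime ideals~\cite{MP}, but holds for Cohen--Macaulay domains~\cite{EG}, for curves~\cite{GLP}, and for toric varieties of codimension two~\cite{PS}. For simplicial toric varieties see~\cite{HS,GGG}, and for recent general bounds see~\cite{CH,GSW}.

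We do not prove Sturmfels' conjecture in full. We prove the conjectured bound for the degree in certain sets of variables, for every projective toric ideal. We also prove it for the total degree of the minimal generators that satisfy a condition on edges, which is automatic for curves. Remark~\ref{rmk:obstacle} shows where the method stops.

Let $A$ be a $d\times n$ integer matrix whose columns $a_1,\dots,a_n$ are distinct, nonzero, and generate $\ZZ^d$. Its \emph{normalized volume} $\vol(A)$ is $d!$ times the Euclidean volume of $\conv(0,a_1,\dots,a_n)$. We call $A$ \emph{projective} if some linear form $\deg$ takes the value $1$ on every column. The \emph{toric ideal} of $A$ is
\[
I_A=\langle \del^u-\del^v \mid u,v\in\NN^n,\ Au=Av\rangle\subseteq\CC[\del]=\CC[\del_1,\dots,\del_n].
\]
For $\beta\in\CC^d$, the \emph{$A$-hypergeometric system} $H_A(\beta)$ is the left ideal of the Weyl algebra generated by $I_A$ and the Euler operators $\sum_j a_{ij}x_j\del_j-\beta_i$.

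Write $[n]=\{1,\dots,n\}$. For $S\subseteq[n]$, let $\bar S$ be its complement and $\one_S$ its indicator vector. For a vector $u$, put $u(S)=\sum_{i\in S}u_i$ and $|u|=u([n])$.

Let $w\in\RR^n$, and let $\sigma\subseteq[n]$ index an invertible $d\times d$ submatrix $A_\sigma$. Set $\vol(\sigma)=|\det A_\sigma|$. Let $y_{\sigma,w}$ be the linear form with $y_{\sigma,w}(a_i)=w_i$ for $i\in\sigma$, and define the \emph{reduced costs}
\begin{equation}
\label{eqn:cost}
c_{\sigma,w}(i)=w_i-y_{\sigma,w}(a_i),\qquad i\in[n].
\end{equation}
A \emph{generic weight} is a vector $w\in\RR^n_{>0}$ outside a suitable finite union of hyperplanes. For such $w$, the initial ideal $\ini_w(I_A)$, formed with the terms of highest weight, is a monomial ideal. The sets $\sigma$ with $c_{\sigma,w}(i)>0$ for all $i\notin\sigma$ are the facets of the \emph{regular triangulation} $\Delta_w$. The minimal primes of $\ini_w(I_A)$ are the ideals $\fp_\sigma=\langle\del_i\mid i\notin\sigma\rangle$ of these facets~\cite[Chapter~8]{Stu96}.

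\begin{definition}
The \emph{star volume} of a face $\tau$ of $\Delta_w$, possibly empty, is
\[
\st(\tau)=\sum_{\sigma\supseteq\tau}\vol(\sigma).
\]
Here and below, $\sigma$ runs over facets of $\Delta_w$ unless we say otherwise. We also set
\[
J_w=\prod_{\sigma}\fp_\sigma^{\,\vol(\sigma)}.
\]
\end{definition}

\begin{theorem}
\label{thm:product}
For every $A$ and every generic weight $w$,
\[
J_w\ \subseteq\ \ini_w(I_A)\ \subseteq\ \bigcap_\sigma\fp_\sigma .
\]
Consequently, if $u\in\NN^n$ has the least weight among the vectors $u'\in\NN^n$ with $Au'=Au$, then $u(\bar\tau)<\st(\tau)$ for some face $\tau$ of $\Delta_w$.
\end{theorem}

The new assertion is the first inclusion, which is an equality for projective toric hypersurfaces. The last sentence extends a theorem of Gomory~\cite{Gom}, who obtained $u(\bar\sigma)<\vol(\sigma)$ when $Au$ lies deep inside the cone over a facet $\sigma$. For arbitrary right hand sides, smaller faces are needed: Example~\ref{ex:intersection} shows that the product $J_w$ cannot be replaced by the intersection of its factors.

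A vector $v\in\CC^n$ is a \emph{fake exponent} of $H_A(\beta)$ with respect to $w$ if $Av=\beta$ and $\ini_w(I_A)$ annihilates $x^v$. Every exponent of $H_A(\beta)$ in the sense of~\cite{SST} is a fake exponent.

\begin{corollary}
\label{cor:exponents}
Let $w$ be a generic weight. For every $\beta\in\CC^d$ and every fake exponent $v$ of $H_A(\beta)$, there is a face $\tau$ of $\Delta_w$ such that $v_i\in\NN$ for all $i\notin\tau$ and $v(\bar\tau)<\st(\tau)$.
\end{corollary}

For our second result, assume that $A$ is projective and $d\ge2$, and let $\conv(A)$ be the convex hull of the columns.

\begin{definition}
A set $S\subseteq[n]$ is \emph{edge-free} if every edge of $\conv(A)$ contains a column $a_i$ with $i\notin S$.
\end{definition}

For instance, all the columns that are not vertices, together with any set of pairwise nonadjacent vertices, form an edge-free set.

\begin{theorem}
\label{thm:order}
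Let $A$ be projective and let $S$ be edge-free.
\begin{enumerate}
\item The ideal $I_A$ is generated by binomials $\del^u-\del^v$ with $u(S)\le\vol(A)$ and $v(S)\le\vol(A)$. Thus every system $H_A(\beta)$ is generated by operators of order at most $\vol(A)$ in the variables indexed by $S$.
\item Let $\fq\subseteq\CC[\del]/I_A$ be generated by the $\del_i$ with $i\notin S$. For every $m\ge1$, the integral closure of $\fq^{\,m+\vol(A)-1}$ is contained in $\fq^m$.
\end{enumerate}
\end{theorem}

Both bounds are attained in every dimension (Remark~\ref{rmk:sharp}). When $S$ contains no vertex, its variables are integral over the others, and bounds of this kind are familiar from the study of reduction numbers~\cite{Vas,HS}. The point here is that $S$ may contain many vertices.

\begin{corollary}
\label{cor:sturmfels}
Let $A$ be projective, and let $\del^u-\del^v$ belong to a minimal system of homogeneous generators of $I_A$. Let $P$ and $Q$ be the sets of columns in the supports of $u$ and $v$. If every edge of $\conv(P\cup Q)$ contains a point of $Q$, then
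\[
|u|\le\vol(A).
\]
This applies in particular when $P$ is collinear, and when $P$ contains at most one vertex of $\conv(P\cup Q)$.
\end{corollary}

The two terms may be interchanged. Hence, in any counterexample to Sturmfels' conjecture, each term involves at least three variables, and each of $P$ and $Q$ has an edge of $\conv(P\cup Q)$ to itself.

\subsection*{Outline}
In Section~\ref{sec:chow} we extract initial monomials from the Chow form. Section~\ref{sec:hall} describes the monomials of $J_w$ by linear inequalities, and Section~\ref{sec:edge} verifies these inequalities for the triangulations attached to edge-free sets. The results above are proved in Section~\ref{sec:proofs}, which ends with an example.

\section{Chow forms and initial monomials}
\label{sec:chow}

In this section we construct, for each generator of $J_w$, an element of $I_A$ with that initial monomial. The matrix $A$ is projective throughout, and $V=\vol(A)$. The weight $w\in\RR^n$ need not be positive. We only assume that $c_{\sigma,w}(i)\neq0$ whenever $A_\sigma$ is invertible and $i\notin\sigma$. Then $\Delta_w$ triangulates $\conv(A)$, so $J_w$ is generated in degree $V$.

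Let $X_A\subseteq\PP^{n-1}$ be the variety defined by $I_A$. It has dimension $d-1$ and degree $V$. Its \emph{Chow form} $R_A$ is a polynomial in the entries of a $d\times n$ matrix $C$, and it vanishes whenever $Cz=0$ for a point $z$ of $X_A$. It can be written as a form of degree $V$ in the maximal minors $[\sigma]=\det C_\sigma$. We need the following theorem of Kapranov, Sturmfels and Zelevinsky.

\begin{theorem}[{\cite{KSZ}; see also \cite[Chapter~8, Section~3]{GKZ94}}]
\label{thm:KSZ}
Give weight $w_i$ to the entries in the $i$th column of $C$. The sum of the terms of least weight in $R_A$ is a nonzero constant multiple of $\prod_\sigma[\sigma]^{\vol(\sigma)}$, the product being over the facets of $\Delta_w$.
\end{theorem}

Normalize the constant to be $1$. The \emph{column degree} of a monomial in the entries of a matrix with $n$ columns is the vector in $\NN^n$ that records its degree in each column. The minor $[\sigma]$ has column degree $\one_\sigma$. Decompose
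\[
R_A=\sum_\varphi R_\varphi
\]
into its nonzero components of column degree $\varphi$. Theorem~\ref{thm:KSZ} says that, for $\varphi_w=\sum_\sigma\vol(\sigma)\one_\sigma$,
\begin{equation}
\label{eqn:lowest}
R_{\varphi_w}=\prod_\sigma[\sigma]^{\vol(\sigma)},\qquad\text{and}\qquad w\cdot\varphi>w\cdot\varphi_w\ \text{ for every other component.}
\end{equation}
Fix an expression of each $R_\varphi$ as a linear combination of products of $V$ minors of total column degree $\varphi$, using~\eqref{eqn:lowest} for $\varphi_w$.

Now let $L$ be a $(d+1)\times n$ matrix of indeterminates with columns $L_1,\dots,L_n$. For a $d$-subset $\sigma\subseteq[n]$, put
\begin{equation}
\label{eqn:bracket}
\langle\sigma\rangle=\det(L\del\mid L_\sigma)=\sum_{i\notin\sigma}\det(L_i\mid L_\sigma)\,\del_i ,
\end{equation}
where $\del$ is the column vector of variables. Let $G_\varphi$ be obtained from the chosen expression of $R_\varphi$ by substituting $\langle\sigma\rangle$ for $[\sigma]$, and let $G=\sum_\varphi G_\varphi$. Expand
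\[
G=\sum_\mu g_\mu(\del)\,\mu ,
\]
where $\mu$ runs over the monomials in the entries of $L$.

\begin{lemma}
\label{lem:chowEq}
Every $g_\mu$ belongs to $I_A$.
\end{lemma}
\begin{proof}
Let $z\neq0$ represent a point of $X_A$. Let $\ell_0,\dots,\ell_d$ be the rows of a complex matrix $L$ with $\ell_0z\ne0$, and let $C$ be the matrix with rows
\[
\ell_j-\frac{\ell_jz}{\ell_0z}\,\ell_0,\qquad j=1,\dots,d.
\]
Row operations give $\det(Lz\mid L_\sigma)=(\ell_0z)\det C_\sigma$ for every $d$-subset $\sigma$. Hence $G(L,z)=(\ell_0z)^VR_A(C)$, which is zero because $Cz=0$. Such matrices $L$ are dense, so $g_\mu(z)=0$ for every $\mu$. The claim follows because $I_A$ is the homogeneous ideal of $X_A$.
\end{proof}

The coefficient of a monomial $\del^u$ in $G_{\varphi_w}$ is a sum of products of minors of $L$. A priori, it could vanish by the Pl\"ucker relations. Convexity rules this out.

\begin{lemma}
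\label{lem:positive}
Every monomial of degree $V$ in $J_w$ has a nonzero coefficient in $G_{\varphi_w}$.
\end{lemma}
\begin{proof}
Specialize $L$ to the matrix whose first row is $w$ and whose other rows are those of $A$. Let $\sigma$ be a facet of $\Delta_w$. The row vector $(y_{\sigma,w}(a_i))_i$ is a combination of the rows of $A$. Subtracting it from the first row of $L$ leaves $\langle\sigma\rangle$ unchanged, and replaces that row by the reduced costs, which vanish on $\sigma$. Therefore
\[
\langle\sigma\rangle=\det(A_\sigma)\sum_{i\notin\sigma}c_{\sigma,w}(i)\,\del_i .
\]
Up to a nonzero constant, $G_{\varphi_w}$ thus specializes to
\[
\prod_\sigma\Big(\sum_{i\notin\sigma}c_{\sigma,w}(i)\,\del_i\Big)^{\vol(\sigma)}.
\]
All reduced costs in this product are positive. No cancellation occurs when it is expanded, so every monomial generator of $J_w$ appears.
\end{proof}

\begin{proposition}
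\label{prop:projective}
If $\del^u\in J_w$, then there is $u'\in\NN^n$ with $Au'=Au$ and $w\cdot u'<w\cdot u$.
\end{proposition}
\begin{proof}
It suffices to treat generators of $J_w$, so assume $|u|=V$. By~\eqref{eqn:bracket}, if a term $\mu\,\del^{u'}$ occurs in $G_\varphi$, then $\mu$ has column degree $\varphi+u'$. Hence different $G_\varphi$ have no terms in common.

By Lemma~\ref{lem:positive}, some term $\mu\,\del^u$ occurs in $G_{\varphi_w}$. Then $\del^u$ occurs in $g_\mu$, and $\mu$ has column degree $\varphi_w+u$. Any other monomial $\del^{u'}$ of $g_\mu$ comes from the component with $\varphi=\varphi_w+u-u'$. By~\eqref{eqn:lowest},
\[
w\cdot u-w\cdot u'=w\cdot\varphi-w\cdot\varphi_w>0.
\]
Finally, $g_\mu\in I_A$ by Lemma~\ref{lem:chowEq}. The coefficients of its monomials $\del^{u'}$ with $Au'=Au$ therefore sum to zero, so at least one such monomial differs from $\del^u$.
\end{proof}

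\begin{remark}
The polynomials $g_\mu$ are the classical \emph{Chow equations} of $X_A$, and Lemma~\ref{lem:chowEq} is standard; see~\cite{Cat,DS}. Koll\'ar~\cite{Kol} exploits their good behavior under specialization, and initial ideals of arbitrary prime ideals are studied in~\cite{KS}. The step special to our setting is Lemma~\ref{lem:positive}. It projects $X_A$ by the rows of $A$ together with $w$, that is, by the coefficient vectors of the Euler operators and of $\sum_iw_ix_i\del_i$.
\endrk
\end{remark}

\section{Star volumes and the marriage condition}
\label{sec:hall}

In this section we give a test for membership in $J_w$, and show that it cannot be restricted to facets. The matrix $A$ is again arbitrary.

\begin{lemma}
\label{lem:hall}
A monomial $\del^u$ lies in $J_w$ if and only if $u(\bar\tau)\ge\st(\tau)$ for every face $\tau$ of $\Delta_w$.
\end{lemma}
\begin{proof}
Form a bipartite graph with $\vol(\sigma)$ copies of each facet $\sigma$ on the left, and $u_i$ copies of each index $i$ on the right. Join a copy of $\sigma$ to a copy of $i$ when $i\notin\sigma$. Then $\del^u\in J_w$ exactly when some matching covers the left side.

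Such a matching sends the $\st(\tau)$ copies of facets containing $\tau$ to copies of indices outside $\tau$, so the inequalities are necessary. Conversely, take a nonempty set of left vertices, and let $\tau$ be the intersection of the facets that they represent. The set has at most $\st(\tau)$ elements and exactly $u(\bar\tau)$ neighbors. Hall's marriage theorem now provides the matching.
\end{proof}

Keeping only the inequalities for facets defines the larger ideal $\bigcap_\sigma\fp_\sigma^{\vol(\sigma)}$. It equals $\ini_w(I_A)$ when all facets have volume one~\cite[Corollary~8.9]{Stu96}. It need not lie in $\ini_w(I_A)$ when all facets have volume two.

\begin{example}
\label{ex:intersection}
Let $B$ have the columns $b_1,\dots,b_8\in\ZZ^5$ given by
\[
e_1,\ e_2,\ e_3,\ e_4,\ e_5,\ e_1+e_2-e_3,\ e_1+e_3-e_4,\ e_2+e_3-e_5,
\]
with weights $\omega=(4,4,4,4,4,1,3,3)$. The relations $b_1+b_2-b_3-b_6$, $b_1+b_3-b_4-b_7$ and $b_2+b_3-b_5-b_8$ form a lattice basis of $\ker_\ZZ B$, and their weights are $3,1,1$. The corresponding Gale vectors are
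\begin{gather*}
(1,1,0),\ (1,0,1),\ (-1,1,1),\ (0,-1,0),\\ (0,0,-1),\ (-1,0,0),\ (0,-1,0),\ (0,0,-1).
\end{gather*}
A $5$-subset is a facet when $(3,1,1)$ is a positive combination of the three Gale vectors outside it. Its volume is then the absolute value of their determinant. The complements of the facets are
\[
\{1,2,j\}\ (j=4,5,7,8),\qquad\{1,3,j\}\ (j=4,7),\qquad\{2,3,j\}\ (j=5,8).
\]
Each facet thus has volume one and contains exactly one of $1,2,3$.

Let $f_1,f_2,f_3$ be the standard basis of $\ZZ^3$. Let $A$ have the $13$ columns $(b_i,0)$ for $i\ne3$, and $(b_i,\pm f_i)$ for $i=1,2,3$. They generate $\ZZ^5\oplus\ZZ^3$. Give $(b_1,0)$ and $(b_2,0)$ weight $5$, and give every other column the weight of its first component.

Facets correspond to vertices of the polyhedron of linear forms that are at most the weight on every column. For $A$, this polyhedron consists of the pairs $(y,y')$ with $y$ in the polyhedron for $B$ and $|y'_i|\le\omega_i-y(b_i)$. Its vertices are the pairs for which $y$ is a vertex and $y_i'=\pm(\omega_i-y(b_i))$. So a facet for $A$ arises from a facet for $B$ by replacing its element $i\le3$ with both columns $(b_i,\pm f_i)$, and adding one signed column for each of the other two indices. Every facet has volume two, and none contains $(b_1,0)$ or $(b_2,0)$. These properties persist when the weight is perturbed to be generic.

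The product of the variables for $(b_1,0)$ and $(b_2,0)$ therefore lies in $\bigcap_\sigma\fp_\sigma^{\vol(\sigma)}$. However, the only other way to write $b_1+b_2$ as a sum of columns of $B$ is $b_3+b_6$, and $(b_3,0)$ is not a column of $A$. This monomial is thus alone in its $A$-degree, and it does not lie in $\ini_w(I_A)$.
\endrk
\end{example}

\section{Triangulations from edge-free sets}
\label{sec:edge}

In this section we verify the inequalities of Lemma~\ref{lem:hall} for weights close to $\one_S$. We assume that $A$ is projective with $d\ge2$, that $S$ is edge-free, and that $V=\vol(A)$.

Choose a generic weight $w$ so close to $\one_S$ that every nonzero reduced cost for $\one_S$ keeps its sign for $w$. We call such a weight \emph{adapted} to $S$. For a facet $\sigma$ of $\Delta_w$, abbreviate $y_\sigma=y_{\sigma,\one_S}$ and $c_\sigma=c_{\sigma,\one_S}$, and put $h_\sigma=\deg-y_\sigma$. By the choice of $w$, we have $c_\sigma(i)\geq0$ for all $i$. Also
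\begin{equation}
\label{eqn:h}
h_\sigma(a_i)=\begin{cases}c_\sigma(i)&\text{if } i\in S,\\ c_\sigma(i)+1&\text{if } i\notin S,\end{cases}
\qquad\text{so that}\qquad 0\le c_\sigma(i)\le h_\sigma(a_i).
\end{equation}

\begin{lemma}
\label{lem:onePoint}
Each facet of $\Delta_w$ contains at most one element of $S$.
\end{lemma}
\begin{proof}
By~\eqref{eqn:h}, the form $h_\sigma$ is nonnegative on $\conv(A)$, so its zero set there is a face. This face contains $a_i$ for every $i\in\sigma\cap S$, and it contains no column indexed by $\bar S$. Since $S$ is edge-free, the face contains no edge. It is therefore empty or a single point.
\end{proof}

The next estimate is the source of the constant $\vol(A)$ in Theorem~\ref{thm:order}.

\begin{lemma}
\label{lem:ridges}
For all $p\in S$ and $i\in[n]$,
\[
\sum_{\sigma\ni p}\vol(\sigma)\,h_\sigma(a_i)\le V .
\]
\end{lemma}
\begin{proof}
Let $\lambda^\sigma_j$, for $j\in\sigma$, be the coordinate forms of the basis $(a_j)_{j\in\sigma}$. If $p\in\sigma$, then $\sigma\cap S=\{p\}$ by Lemma~\ref{lem:onePoint}. Comparing values on this basis gives
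\[
h_\sigma=\sum_{j\in\sigma\smallsetminus\{p\}}\lambda_j^\sigma .
\]
For the ridge $\rho=\sigma\smallsetminus\{j\}$, the form $\vol(\sigma)\lambda^\sigma_j$ equals $\pm\det(A_\rho\mid\cdot\,)$, with the sign that makes it positive at $a_j$. The sum in the lemma is thus a sum of terms $\pm\det(A_\rho\mid a_i)$, one for each pair of a ridge $\rho$ containing $p$ and a facet $\sigma\supset\rho$.

A ridge that is not in the boundary of $\conv(A)$ lies in exactly two facets. Both contain $p$, and they are on opposite sides of the ridge, so their terms cancel. A boundary ridge lies in one facet, and all of $\conv(A)$ is on the same side of it as that facet. Its term is therefore $|\det(A_\rho\mid a_i)|$, the normalized volume of the simplex with base $\rho$ and apex $a_i$. As $\rho$ ranges over boundary ridges, these simplices lie in $\conv(A)$ and have disjoint interiors. Their volumes add up to at most $V$.
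\end{proof}

\begin{proposition}
\label{prop:edge}
Let $u\in\NN^n$ and $v\in\RR^n_{\ge0}$ satisfy $Au=Av$ and $u(S)-v(S)\ge V$. Then $\del^u\in J_w$.
\end{proposition}
\begin{proof}
We check the inequality of Lemma~\ref{lem:hall} for each face $\tau$. If $\tau\cap S=\varnothing$, then
\[
u(\bar\tau)\ge u(S)\ge V\ge\st(\tau).
\]

Suppose instead that $p\in\tau\cap S$. For each facet $\sigma$, the equation $Au=Av$ and~\eqref{eqn:cost} give
\[
\sum_iu_i\,c_\sigma(i)-\sum_iv_i\,c_\sigma(i)=u(S)-v(S)\ge V .
\]
The second sum is nonnegative, so the first is at least $V$. If $\sigma\supseteq\tau$, then $c_\sigma$ vanishes on $\tau$. Multiply by $\vol(\sigma)$ and sum over these facets. Using~\eqref{eqn:h} and Lemma~\ref{lem:ridges}, we get
\[
V\st(\tau)\ \le\ \sum_{i\notin\tau}u_i\sum_{\sigma\supseteq\tau}\vol(\sigma)\,c_\sigma(i)
\ \le\ \sum_{i\notin\tau}u_i\sum_{\sigma\ni p}\vol(\sigma)\,h_\sigma(a_i)\ \le\ V\,u(\bar\tau).\qedhere
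\]
\end{proof}

\begin{remark}
\label{rmk:obstacle}
The hypothesis on $S$ cannot be dropped from Proposition~\ref{prop:edge}, even if the triangulation may be chosen freely. Let $A$ be the projective matrix of the plane configuration
\[
(6,0),\ (0,6),\ (0,0),\ (1,0),\ (0,1),
\]
so that $V=36$. Take $S=\{1,2,3\}$, $u=(3,3,30,0,0)$ and $v=(0,0,0,18,18)$. Then $Au=Av$ and $u(S)-v(S)=V$. Up to symmetry, the triangulations are
\[
\{123\},\qquad\{124,234\},\qquad\{124,245,345\}.
\]
The faces $\tau=123$, $23$ and $2$ have star volumes $36$, $6$ and $35$ in these triangulations, while $u(\bar\tau)$ equals $0$, $3$ and $33$. Hence $\del^u$ lies in no ideal $J_w$. This is not a counterexample to Sturmfels' conjecture, but it blocks the direct extension of our proof to all sets $S$.
\endrk
\end{remark}

\section{Exponents and orders of $A$-hypergeometric systems}
\label{sec:proofs}

In this section we prove the statements of the introduction, check that the bounds are attained, and work out a monomial curve.

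\begin{proof}[Proof of Theorem~\ref{thm:product}]
The second inclusion holds because the $\fp_\sigma$ are the minimal primes of $\ini_w(I_A)$.

For the first, let $\tilde A$ be the projective matrix with columns $\tilde a_0=(1,0)$ and $\tilde a_i=(1,a_i)$. They are distinct and generate $\ZZ^{d+1}$. Put $\tilde w=(0,w)$. No nonzero vector in $\ker\tilde A$ is supported on the index $0$ alone. Hence, for generic $w$, the weight $\tilde w$ satisfies the assumption of Section~\ref{sec:chow}.

By~\eqref{eqn:cost}, the facets of $\Delta_{\tilde w}$ that contain $0$ are the sets $\{0\}\cup\sigma$ with $\sigma$ a facet of $\Delta_w$, and the volumes agree. Let $k$ be the total volume of the other facets. If $\del^u\in J_w$, then $\del_0^k\del^u\in J_{\tilde w}$. Proposition~\ref{prop:projective} gives a vector $(k',u')\in\NN^{n+1}$ with the same image under $\tilde A$ as $(k,u)$ and with smaller weight. Thus
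\begin{equation}
\label{eqn:improve}
Au'=Au\qquad\text{and}\qquad w\cdot u'<w\cdot u .
\end{equation}
So $\del^u$ is the initial monomial of $\del^u-\del^{u'}\in I_A$.

If $u$ has the least weight in its fiber, then~\eqref{eqn:improve} is impossible. Hence $\del^u\notin J_w$, and Lemma~\ref{lem:hall} provides the face $\tau$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exponents}]
Define $u\in\NN^n$ by $u_i=v_i$ if $v_i\in\NN$, and $u_i=\st(\varnothing)$ otherwise. The derivative $\del^u x^v$ is $x^{v-u}$ times
\[
\prod_i v_i(v_i-1)\cdots(v_i-u_i+1),
\]
which is not zero. Hence $\del^u\notin\ini_w(I_A)$. By Theorem~\ref{thm:product} and Lemma~\ref{lem:hall}, some face $\tau$ has $u(\bar\tau)<\st(\tau)$. Since $\st(\tau)\le\st(\varnothing)$, every index $i$ with $v_i\notin\NN$ belongs to $\tau$. Therefore $u$ and $v$ agree outside $\tau$.
\end{proof}

From now on $A$ is projective with $d\geq 2$. Let $\fm=\langle\del_1,\dots,\del_n\rangle$. For $\beta\in\NN A$, let $\Gamma_\beta$ be the graph on the finite set $\{u\in\NN^n\mid Au=\beta\}$ in which two vectors are adjacent when their supports meet. Its vertices index the monomials of the polynomial solution $\sum_{Au=\beta}x^u/u!$ of $H_A(\beta)$. Factoring out a common variable along each edge of a path gives the standard fact that
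\begin{equation}
\label{eqn:component}
\del^u-\del^{u'}\in\fm I_A\quad\text{whenever $u$ and $u'$ lie in the same component of $\Gamma_\beta$.}
\end{equation}

\begin{lemma}
\label{lem:representative}
Let $S$ be edge-free. If $\Gamma_\beta$ is disconnected, then each of its components contains a vector $u$ with $u(S)\le\vol(A)$.
\end{lemma}
\begin{proof}
Fix a component. Let $S'$ be the set of elements of $S$ that occur in the support of one of its vertices. Then $S'$ is edge-free, and any vertex $v$ of another component has $v(S')=0$. Choose $w$ adapted to $S'$, and let $u$ have the least weight in the fixed component. Note that $u(S)=u(S')$.

Suppose that $u(S')>\vol(A)$. By Proposition~\ref{prop:edge}, the monomial $\del^u$ is divisible by a generator $\del^r$ of $J_w$, and $|r|=\vol(A)<|u|$. Proposition~\ref{prop:projective} gives $r'\in\NN^n$ with $Ar'=Ar$ and $w\cdot r'<w\cdot r$. The vertex $u-r+r'$ has smaller weight than $u$. It is adjacent to $u$, because $u-r$ is nonzero and nonnegative. This contradicts the choice of $u$.
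\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
For (1), choose a representative in each component of each disconnected graph $\Gamma_\beta$, as in Lemma~\ref{lem:representative}. The part of $I_A$ of $A$-degree $\beta$ is spanned by differences of monomials. By~\eqref{eqn:component}, it is spanned modulo $\fm I_A$ by the differences of the representatives, and it lies in $\fm I_A$ if $\Gamma_\beta$ is connected. By the graded Nakayama lemma, these differences generate $I_A$.

For (2), write $V=\vol(A)$, and identify $\CC[\del]/I_A$ with the semigroup ring spanned by the monomials $t^\beta$, $\beta\in\NN A$. The integral closure of a monomial ideal is stable under the torus, so it is spanned by monomials. Let $t^\beta$ be integral over $\fq^{m+V-1}$. Taking a graded component of an equation of integral dependence gives $t^{k\beta}\in\fq^{k(m+V-1)}$ for some $k\ge1$. Thus $\beta=Av$ for some $v\in\RR_{\ge0}^n$ with $v(\bar S)\ge m+V-1$.

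Choose $w$ adapted to $S$, and let $u$ be a vertex of $\Gamma_\beta$ of least weight. Then $\del^u\notin J_w$ by Proposition~\ref{prop:projective}, so $u(S)-v(S)<V$ by Proposition~\ref{prop:edge}. Since $|u|=|v|$, this means
\[
u(\bar S)>v(\bar S)-V\ge m-1.
\]
Hence $u(\bar S)\ge m$, and $t^\beta\in\fq^m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sturmfels}]
The binomial is not in $\fm I_A$. By~\eqref{eqn:component}, the sets $P$ and $Q$ are disjoint, and no monomial of $A$-degree $\beta=Au$ involves variables from both.

Let $B$ be the projective matrix with columns $P\cup Q$, regarded in the lattice that they generate. This lattice has rank at least two. We claim that $\vol(B)\le\vol(A)$. Indeed, add the missing columns one at a time. A column in the current linear span can only enlarge the polytope and the lattice, so it does not decrease the normalized volume. A column outside the span produces a pyramid of lattice height one, which has the same normalized volume.

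In the graph $\Gamma_\beta$ for $B$, every vertex is supported on $P$ or on $Q$. The graph is therefore disconnected, and the component of $u$ consists of vectors supported on $P$. By hypothesis, $P$ is edge-free for $B$. Lemma~\ref{lem:representative} gives a vector $u'$ in this component with
\[
|u|=|u'|=u'(P)\le\vol(B)\le\vol(A).
\]

For the last assertion, suppose that an edge of $\conv(P\cup Q)$ misses $Q$. Both of its endpoints are then in $P$, which is impossible if $P$ contains at most one vertex. If $P$ is collinear, the edge contains all of $P$, and hence the point $\beta/|u|$. This point is a convex combination of all the points of $Q$ with positive coefficients. Since an edge is a face, it then contains $Q$, a contradiction.
\end{proof}

\begin{remark}
\label{rmk:sharp}
Let $A$ be projective with $n=d+1$, and let $z$ be the generator of $\ker_\ZZ A$ with $w\cdot z>0$. The facets of $\Delta_w$ are the sets $[n]\smallsetminus\{i\}$ with $z_i>0$, and their volumes are the numbers $z_i$. So $J_w=\ini_w(I_A)$.

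In particular, take $I_A=\langle\del_n^d-\del_1\cdots\del_d\rangle$, for which $\vol(A)=d$, and let $S=\{n\}$. The bound in Theorem~\ref{thm:order}(1) and the bound in Corollary~\ref{cor:sturmfels} are attained. Moreover, $\del_n^{d-1}$ is integral over $\fq^{d-1}$ and does not lie in $\fq$. The exponent in Theorem~\ref{thm:order}(2) therefore cannot be lowered.
\endrk
\end{remark}

\begin{example}
Consider $A=\left[\begin{smallmatrix}1&1&1&1\\0&1&3&4\end{smallmatrix}\right]$, whose hypergeometric system has a rank jump~\cite{SST,BFM}. Let $w$ be a generic weight close to $(5,1,2,1)$. The facets of $\Delta_w$ are $\{1,2\}$ and $\{2,4\}$, with volumes $1$ and $3$. Theorem~\ref{thm:product} reads
\[
\langle\del_3,\del_4\rangle\,\langle\del_1,\del_3\rangle^3\ \subseteq\ \ini_w(I_A)=\langle\del_1\del_4,\ \del_1^2\del_3,\ \del_1\del_3^2,\ \del_3^3\rangle .
\]
Four families of fake exponents exist for all $\beta$:
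\[
(*,*,0,0),\qquad(0,*,0,*),\qquad(0,*,1,*),\qquad(0,*,2,*),
\]
where the starred entries are determined by $Av=\beta$. Along the line $\beta_2=\beta_1+1$, an embedded component contributes the further fake exponent $(1,\beta_1-2,1,0)$. It satisfies Corollary~\ref{cor:exponents} with $\tau=\{2,4\}$, since $1+1<3$.

Finally, the convex hull of two or more columns is a segment, which is its own only edge. The hypothesis of Corollary~\ref{cor:sturmfels} thus holds for every minimal generator, as it does for every projective monomial curve.
\endrk
\end{example}

\end{document}
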